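\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thm*}{Theorem}
\numberwithin{equation}{section}

\newcommand{\HH}{\mathbb{H}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Ad}{\mathbb{A}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\fo}{\mathfrak{o}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\Nm}{\mathrm{N}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\li}{li}
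\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\nr}{nr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\R}{Re}

\begin{document}

\title[The optimal range of the prime geodesic theorem]{The optimal range of the prime geodesic theorem for congruence Fuchsian groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Gamma$ be a congruence Fuchsian group derived from a quaternion algebra over a totally real field of degree $d$. Let $V$ be the area of $M=\Gamma\backslash\HH$, and let $\pi_M(u)$ count the prime geodesics of $M$ of norm at most $u$. Put
$$\beta_d=\max\left(\frac23,\ \frac{3d}{4d+2}\right).$$
We prove unconditionally that
$$\pi_M(x+y)-\pi_M(x)\sim\li(x+y)-\li(x)\qquad\left(V^{\beta_d}x^{1/2+\eps}\le y\le x\right),$$
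with a power saving and with constants that depend only on $d$ and $\eps$. Moreover $\pi_M(u)\sim\li(u)$ as soon as $u\ge V^{2\beta_d+\eps}$. The exponent $\beta_d$ is optimal in every commensurability class. For congruence subgroups of $\PSL(2,\ZZ)$ the threshold is $u=V^{4/3}$, whereas the Riemann hypothesis for the Selberg zeta function gives $u=V^2$. When the count is twisted by a congruence character, the optimal exponent is $3/4$ for every $d$. As an application we bound the Huber constant from below by a power of $V$; under the Lindel\"of hypothesis the error term beyond the threshold is bounded by the same power.
\end{abstract}

\maketitle

\section*{Introduction}

Let $\Gamma$ be a cofinite Fuchsian group, and let $V$ be the area of $M=\Gamma\backslash\HH$. An oriented closed geodesic $\gamma$ of length $l(\gamma)$ has norm $N_\gamma=e^{l(\gamma)}$, and we write $\pi_M(u)$ for the number of primitive $\gamma$ with $N_\gamma\le u$. Put $\li(u)=\int_2^u dv/\log v$. By the prime geodesic theorem of Selberg, Huber and Randol (see \cite{Hej,Ran}), there is a least number $C_M$ such that
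\begin{equation}\label{eqHuber}
\Bigl|\pi_M(u)-\sum_{1/2\le s_j\le1}\li(u^{s_j})\Bigr|\le C_M\frac{u^{3/4}}{\log u}\qquad(u>1),
\end{equation}
where $s_j(1-s_j)$ runs over the eigenvalues of the Laplacian in $[0,1/4]$. This number is the \emph{Huber constant}.

In arithmetic applications $\Gamma$ varies, usually among congruence groups, and the dependence on $\Gamma$ is what matters. Jorgenson and Kramer \cite{JK} showed that $C_M$ grows at most linearly with the degree of a covering. Friedman, Jorgenson and Kramer \cite{FJK} bounded $C_M$ effectively for the modular group, and hence for all its congruence subgroups. These bounds imply $\pi_M(u)\sim\li(u)$ once $u$ is somewhat larger than $V^4$. One can do better by optimizing the smoothing in the trace formula. But $M$ has about $VT^2$ eigenvalues below $T^2$, and if their contributions are estimated in absolute value, the error that results is $V^{1/2}u^{3/4}$. So this method stops at $u=V^2$, even when there is no exceptional eigenvalue.

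The purpose of this paper is to find the point at which the prime geodesic theorem really begins to hold for congruence groups, and the shortest intervals in which it holds. Both questions are answered up to an $\eps$ in the exponent.

\subsection*{Main result}
Let $F$ be a totally real field of degree $d$. Let $B$ be a quaternion algebra over $F$ that splits at exactly one real place, let $\OO$ be a maximal order of $B$, and let $\OO^1\subset\SL(2,\RR)$ be its group of elements of reduced norm one. A \emph{congruence group of degree $d$} is a subgroup $\Gamma\subset\OO^1$ that contains $-1$ and $\OO^1\cap(1+\mathfrak n\OO)$ for some nonzero ideal $\mathfrak n$. The quotients $M$ are the modular curves and the Shimura curves of arbitrary level. Torsion is allowed.

A \emph{congruence character} of $\Gamma$ is a character $\varphi$ whose kernel is a congruence group. Let $\pi_M(u,\varphi)$ be the sum of $\varphi(\gamma)$ over the geodesics counted by $\pi_M(u)$. We set
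\begin{equation}\label{eqBeta}
\begin{array}{lll}
\langle\varphi\rangle=1,&\quad\beta=\beta_d=\max\left(\dfrac23,\dfrac{3d}{4d+2}\right)&\quad\text{if }\varphi=1,\\[3mm]
\langle\varphi\rangle=0,&\quad\beta=\dfrac34&\quad\text{if }\varphi\ne1.
\end{array}
\end{equation}
Our main result is Theorem~\ref{thmMain}.

\begin{thm*}
Let $\Gamma$ be a congruence group of degree $d$, let $\varphi$ be a congruence character, and let $0<\eps\le1/2$. For $x\ge2$ and $V^\beta x^{1/2+\eps}\le y\le x$,
$$\pi_M(x+y,\varphi)-\pi_M(x,\varphi)=\langle\varphi\rangle\int_x^{x+y}\frac{dv}{\log v}+O\bigl(yx^{-\eps^2/13}\bigr).$$
For $u\ge\max(2,V^{2\beta+\eps})$,
$$\pi_M(u,\varphi)=\langle\varphi\rangle\li(u)+O\bigl(u^{1-\eps^2/210}\bigr).$$
The implied constants are effective and depend only on $d$ and $\eps$.
\end{thm*}

Thus the field, the algebra, the subgroup and the character may all vary with $x$. The exponent $1/2$ of $x$ cannot be lowered, because there are only $O(x^{1/2})$ distinct norms up to $x$. Theorem~\ref{thmSharp} shows that the exponent of $V$ cannot be lowered either.

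\begin{thm*}
For every $F$ and every $B$, both assertions become false if $\beta$ is replaced by a smaller number. This holds for $\varphi=1$ and for $\varphi\neq1$.
\end{thm*}

\begin{table}[h]
\caption{The optimal exponents}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|c|}
\hline
Case & Threshold for $u$ & Threshold for $y$\\
\hline\hline
$\varphi=1$, $d\le4$ & $V^{4/3}$ & $V^{2/3}x^{1/2}$\\
\hline
$\varphi=1$, $d\ge5$ & $V^{3d/(2d+1)}$ & $V^{3d/(4d+2)}x^{1/2}$\\
\hline
$\varphi\ne1$, any $d$ & $V^{3/2}$ & $V^{3/4}x^{1/2}$\\
\hline
\end{tabular}
\end{table}

Principal congruence groups have no geodesic of norm below a constant times $V^{4/3}$ (see \cite{BS,KSV}), and one might expect them always to be the extreme case. This is so exactly when $d\le4$. In higher degree there are groups in which a whole coset of a subgroup of index two avoids much longer intervals.

The consequences for the Huber constant are Theorems~\ref{thmLind} and \ref{thmHuberLow}.

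\begin{thm*}
Every $\OO^1$ contains congruence groups with $V\to\infty$ and $C_M\gg V^{\beta_d/2}$. Conversely, assume the Lindel\"of hypothesis for quadratic Hecke $L$-functions. Then every congruence group of degree $d$ satisfies
$$\pi_M(u)=\li(u)+O_{d,\eps}\bigl(V^{\beta_d/2}u^{3/4+\eps}\bigr)\qquad\bigl(u\ge\max(2,V^{2\beta_d})\bigr).$$
\end{thm*}

\subsection*{Connection to existing literature}
Versions of the prime geodesic theorem that are uniform in the surface are proved in \cite{JK,FJK,WX,Avd}. They apply to general surfaces and rest on the trace formula, so the limitation described above applies to them.

For a fixed arithmetic group more is known. Sarnak \cite{Sar} related the geodesics of the modular surface to class numbers. Bykovski\u\i\ \cite{Byk} used this relation to obtain the asymptotic formula for $\PSL(2,\ZZ)$ in intervals of length $x^{1/2+\eps}$. Our theorem extends his to all congruence groups, with the optimal dependence on the group. For $\PSL(2,\ZZ)$ the exponent $3/4$ in \eqref{eqHuber} has been lowered several times, to $25/36+\eps$ by Soundararajan and Young \cite{SY} and to $9/13+\eps$ by Kaneko \cite{Kan}. Acosta Reche \cite{AR1,AR2,AR3} has results of this kind for every fixed congruence group over $\QQ$.

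We take from \cite{Byk,SY} the plan of truncating a Dirichlet series for the multiplicities. We treat its tail by H\"older's inequality and a high moment, as in \cite{Kan}. The multiplicity formula of \S\ref{secMult} is an instance of Siegel's mass formula, or of the stabilization of Labesse and Langlands \cite{LL}; see also \cite{CWZ}. Poisson summation over traces appears in \cite{FLN,Alt}. Bounds for individual orbital integrals that are uniform over congruence groups are due to Fr\k{a}czyk \cite{Fra}. The $p$-adic Airy integral is familiar from the study of Whittaker functions, for example in \cite{Ass}.

The new ingredient is Theorem~\ref{thmFourier}. It bounds the Fourier coefficients of the distribution of traces on an \emph{arbitrary} compact open subgroup, and needs no classification of such subgroups. The examples of \S\ref{secSharp} for $d\ge5$ and for $\varphi\ne1$ also appear to be new.

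\subsection*{Outline}
Section~\ref{secPrelim} contains notation and three elementary lemmas. In \S\ref{secLocal} we bound the eigenvalues of convolution by $\psi(\tr g)$ on a local group of norm one. There is square-root cancellation, except for a degeneration near $\tr g=0$. In \S\ref{secTraces} we average this bound over Galois conjugates, which produces the number $\beta_d$, and then apply Poisson summation. In \S\ref{secMult} we express the multiplicities of lengths through local densities. The main theorem is proved in \S\ref{secMain}, and its optimality in \S\ref{secSharp}.

\subsection*{Concluding remarks}
We mention three things that are not proved here. First, we do not improve the error term for a fixed group as $u\to\infty$. Second, we do not obtain the order of magnitude of $C_M$ itself: the upper bound above is conditional, and it omits the range $u<V^{2\beta_d}$, where $C_M$ also detects the number of small eigenvalues. Third, we treat subgroups of $\OO^1$ only, and not their extensions by Atkin--Lehner elements.

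The proof of the main theorem uses no spectral theory and no information on zeros of $L$-functions.

\section{Preliminary lemmas}\label{secPrelim}

\subsection{Notation}
The letter $\eta$ denotes an arbitrarily small positive number, which may change from line to line. Until \S\ref{secSharp}, implied constants depend only on $d$ and on the parameters $\eta,\eps,r,\sigma$. We write $e(z)=e^{2\pi iz}$.

Let $\fo_F$, $D$ and $\fd$ be the ring of integers, the discriminant and the different of $F$. The real conjugates of $t\in F$ are $t_1,\dots,t_d$, and $B$ splits at the first place. We write $\Nm$ for the norm of an ideal, $\Tr$ for the trace from $F$ to $\QQ$, and $\tr$, $\nr$ for the reduced trace and norm. For quaternion algebras we refer to \cite{Voi}.

Let $\GG_\fp=\OO_\fp^1$ and $\GG=\prod_\fp\GG_\fp$. Let $U$ be the closure of $\Gamma$ in $\GG$. By strong approximation $\Gamma=\OO^1\cap U$ and $[\GG:U]=[\OO^1:\Gamma]$, and $\varphi$ extends to a continuous character of $U$. Integrals over $\GG_\fp$, $\GG$ and $U$ use the Haar measure of mass one. Let $\Sigma$ be the set of primes ramified in $B$, and put
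$$I=[\GG:U]\prod_{\fp\in\Sigma}\Nm\fp .$$
The area formula reads
$$V=\frac{8\pi D^{3/2}\zeta_F(2)}{(4\pi^2)^d}\,[\GG:U]\prod_{\fp\in\Sigma}(\Nm\fp-1).$$
Since $\beta\ge2/3$, it gives
\begin{equation}\label{eqArea}
1\le D\ll V^{2/3},\qquad DI^\beta\ll V^{\beta+\eta}.
\end{equation}

\subsection{The level}
Let $S$ be the set of primes $\fp$ such that $\fp\mid6$, or $\fp\in\Sigma$, or $\GG_\fp\not\subset U$. For $\fp\notin S$ the group $\GG_\fp\cong\SL(2,\fo_\fp)$ is perfect. Hence $U=U_S\times\prod_{\fp\notin S}\GG_\fp$, and $\varphi$ is trivial on the second factor.

\begin{lem}\label{lemLevel}
For every $C\ge1$ we have $C^{|S|}\ll_C V^\eta$.
\end{lem}

\begin{proof}
Let $\fp\notin\Sigma$ lie over $p$, and suppose that $\GG_\fp\not\subset U$. The group $\GG_\fp$ is generated by pro-$p$ subgroups. If the projection of $U$ to $\GG_\fp$ is a proper subgroup, its index is therefore at least $p$; and the product of the indices of all the projections is at most $[\GG:U]$. If the projection is onto, then $U\cap\GG_\fp$ is a proper normal subgroup of $\GG_\fp$. Its index is divisible by $p$ and equals $[U\GG_\fp:U]$, which divides $[\GG:U]$.

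It follows that the product of the rational primes under $S$ is at most $6I^2$. At most $d$ primes lie over each of them, so the divisor bound completes the proof.
\end{proof}

\subsection{Counting lemmas}

\begin{lem}\label{lemBox}
Let $\fa$ be a fractional ideal and $R_1,\dots,R_d>0$. The number of nonzero $\xi\in\fa$ with $|\xi_i|\le R_i$ for all $i$ is $O(R_1\cdots R_d/\Nm\fa)$.
\end{lem}

\begin{proof}
A nonzero $\xi\in\fa$ satisfies $|\xi_1\cdots\xi_d|\ge\Nm\fa$. So we may assume that $R_1\cdots R_d\ge\Nm\fa$. Cut the box into $O(R_1\cdots R_d/\Nm\fa)$ boxes of volume less than $\Nm\fa$. Each contains at most one point of $\fa$.
\end{proof}

We represent closed geodesics by conjugacy classes of $\Gamma$ with trace greater than $2$. Their traces lie in
$$\TT=\{t\in\fo_F:\ t_1>2,\ |t_i|<2\text{ for }i\ge2\}.$$
Let $\TT(X)$ be the subset where $t_1\le X$. For $t\in\TT$ let $K_t=F(\sqrt{t^2-4})$. This is a quadratic extension of $F$. Let $\chi_t$ be its Hecke character and $\ff_t$ the conductor of $\chi_t$.

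\begin{lem}\label{lemTraces}
Let $X\ge2$.
\begin{enumerate}
\item Every closed geodesic of $M$ has length $\gg1$.
\item We have $|\TT(X)|\ll X$, and $\Nm\ff_t\ll X^2$ for $t\in\TT(X)$.
\item A given extension equals $K_t$ for $O(\log X)$ elements $t\in\TT(X)$.
\item The number of $t\in\TT(X)$ for which $K_t/F$ is unramified at all primes outside $S$ is $O(D^{1/2}V^\eta\log X)$.
\end{enumerate}
\end{lem}

\begin{proof}
Only finitely many algebraic integers of degree at most $d$ have all their conjugates in $[-2,3]$. Hence $t_1-2\gg1$ on $\TT$, which is (1). Part (2) follows from Lemma~\ref{lemBox} and from $\ff_t\mid t^2-4$.

For (3), fix a real embedding of $K=K_t$. The positive units of $K$ of relative norm one form a group, and those greater than $1$ correspond, by the trace, to the $t'\in\TT$ with $K_{t'}=K$. Since $t_1'-2\gg1$, the group is cyclic and the logarithm of its generator is $\gg1$. This proves (3).

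There are at most $2^{|S|+d}h_F$ quadratic extensions unramified at all primes outside $S$, and the class number satisfies $h_F\ll D^{1/2+\eta}$. So (4) follows from (3) and Lemma~\ref{lemLevel}.
\end{proof}

\subsection{Weil's bounds}
Let $\psi$ be a nontrivial additive character of a finite field $\FF_N$ of characteristic at least $5$. Let $f$ be a cubic polynomial, let $T$ be a split or nonsplit torus of $\SL(2,\FF_N)$, and let $\lambda$ be a character of $T$. Then \cite{Wei,Li}
\begin{equation}\label{eqWeil}
\Bigl|\sum_{z\in\FF_N}\psi(f(z))\Bigr|\le2\sqrt N,\qquad\Bigl|\sum_{\tau\in T}\lambda(\tau)\psi(\tr\tau)\Bigr|\le2\sqrt N .
\end{equation}

\section{Local estimates}\label{secLocal}

In this section we fix a prime $\fp$ over $p$ and write $B,\OO,\GG$ for $B_\fp,\OO_\fp,\GG_\fp$. Let $E=F_\fp$, with integers $\fo$, uniformizer $\varpi$ and residue field of order $N$. We normalize by $|\varpi|=1/N$ and $\vol\fo=1$. Put $\Delta=1$ if $B$ is split and $\Delta=N$ otherwise.

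Let $\psi$ be a character of $E$ that is trivial on $\varpi^k\fo$ but not on $\varpi^{k-1}\fo$, where $k\ge1$, and put $q=N^k$. For an irreducible unitary representation $\rho$ of $\GG$, Schur's lemma defines a number $\kappa(\rho)$ by
$$\int_\GG\psi(\tr g)\rho(g)\,dg=\kappa(\rho)\cdot\mathrm{Id}.$$
For $a\in\widehat\ZZ^\times$, with $p$-component $a_p$, let $\rho^{(a)}$ be the Galois conjugate of $\rho$ whose character at $g$ is the character of $\rho$ at $g^a$. Finally put
$$R(c)=\max\bigl(1,\ \min(|c-1|^{-1},q^{2/3})\bigr)\qquad(c\in E).$$

\begin{prop}\label{propLocal}
For each $\rho$ there is a $c\in E$ such that, for all $a\in\widehat\ZZ^\times$,
$$\kappa(\rho^{(a)})\ll\Delta q^{-3/2}\bigl(R(a_pc)+R(-a_pc)\bigr)^{1/4}.$$
If $\rho$ is trivial and $p$ is odd, then $\kappa(\rho)\ll\Delta q^{-3/2}$.
\end{prop}

The proof takes up the rest of the section. We call $\fp$ \emph{large} if $p>2d+1$, and \emph{small} otherwise. For small $\fp$ we have $N\ll1$. Since $|\kappa(\rho)|\le1$, we may and do assume for small $\fp$ that $k$ exceeds a suitable constant depending on $d$. Put
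$$\fb=\varpi\fo\quad(\fp\text{ large}),\qquad\fb=p^3\fo\quad(\fp\text{ small}).$$
For $\theta\in\fb$ and $m\ge5$ we have $\theta^{m-3}/m!\in\varpi\fo$, because $p$ divides $m!$ at most $(m-1)/(p-1)$ times. The series $\sin\theta$ and $\cos\theta$ converge on $\fb$, and $\sin$ is an isometry of $\fb$ onto itself.

\subsection*{An Airy integral}

\begin{lem}\label{lemAiry}
Let $k\ge2$ and $c\in E$, and put $f(\theta)=2(c\theta-\sin\theta)$. Then
$$\int_\fb\psi(f(\theta))\,d\theta\ll q^{-1/2}R(c)^{1/4}.$$
\end{lem}

\begin{proof}
We use the following remark repeatedly. If a function $f_0$ on a ball $\mathcal B$ multiplies all distances by $\lambda$, then it maps $\mathcal B$ onto a ball of volume $\lambda\vol\mathcal B$ and rescales the measure. So $\int_{\mathcal B}\psi(f_0)=0$ when $\lambda\vol\mathcal B>1/q$. For distinct $\theta,\theta'\in\fb$, the power series gives
\begin{equation}\label{eqDiff}
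\left|\frac{f(\theta)-f(\theta')}{\theta-\theta'}-2(c-1)-\frac{\theta^2+\theta\theta'+\theta'^2}{3}\right|<\max(|\theta|,|\theta'|)^2 .
\end{equation}
Write $\fb=\varpi^{s_0}\fo$, and let $s$ be the least integer with $3s+s_0\ge k$. Then $s\ge s_0$.

We cover $\fb\setminus\varpi^s\fo$ by disjoint balls $\mathcal B=\theta_0(1+\fb)$. They satisfy $|\theta_0|^2\vol\mathcal B>1/q$. On $\mathcal B$ the difference quotient lies in $2(c-1)+\theta_0^2(1+\varpi\fo)$. So the integral over $\mathcal B$ vanishes unless $|2(c-1)+\theta_0^2|<|\theta_0|^2$. This leaves $O(1)$ balls, and on them $q^{-2/3}\le|\theta_0|^2\asymp|c-1|$. For $h\in\theta_0\fb$ the function
$$f(\theta+h)-f(\theta)=2ch-4\sin(h/2)\cos(\theta+h/2)$$
multiplies distances on $\mathcal B$ by $|2h\theta_0|$. Therefore
$$\Bigl|\int_{\mathcal B}\psi(f)\Bigr|^2\le\vol\mathcal B\cdot\vol\{h:|2h\theta_0|\vol\mathcal B\le1/q\}\le\frac1{q|2\theta_0|}\ll\frac{R(c)^{1/2}}q .$$

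It remains to integrate over $\varpi^s\fo$. If $\fp$ is small, this ball has volume $\asymp q^{-1/3}$, and by \eqref{eqDiff} the integral vanishes unless $|c-1|\ll q^{-2/3}$. This gives the bound.

If $\fp$ is large, then $f(\theta)\equiv2(c-1)\theta+\theta^3/3\pmod{\varpi^k}$ on $\varpi^s\fo$. When $3s\ge k$, the integral vanishes unless $|c-1|\le N^s/q$. In that case it equals $N^{-s}$, which is at most $q^{-1/2}\min(|c-1|^{-1/4},q^{1/6})$. When $3s=k-1$, the integral vanishes unless $|c-1|\le N^{-2s}$. In that case it is $N^{-s-1}$ times a cubic sum over $\FF_N$. By \eqref{eqWeil} it is at most $2N^{-s-1/2}=2q^{-1/2}N^{s/2}\le2q^{-1/2}R(c)^{1/4}$ in modulus.
\end{proof}

\subsection*{The congruence filtration}
Let $\fP$ be the radical of $\OO$. Put $n=k$ if $B$ is split and $n=2k-1$ otherwise. The annihilator of $\fP^i$ for the pairing $\psi(\tr(xx'))$ is $\fP^{n-i}$. For $i\ge1$ put
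$$\fp_i=\fo\cap\fP^i,\qquad\GG_i=\GG\cap(1+\fP^i).$$
Then $\tr\fP^i=\fp_i$ and $\nr(1+\fP^i)=1+\fp_i$. Hence $\vol\GG_i\asymp[\fo:\fp_i]/[\OO:\fP^i]$.

The function $\psi(\tr g)$ is invariant under $\GG_n$, and the $\rho^{(a)}$ all have the same kernel. So we may assume that $\rho$ is trivial on $\GG_n$, since otherwise every $\kappa(\rho^{(a)})$ is zero.

\begin{lem}\label{lemTame}
If $\fp$ is large and $k=1$, then $\kappa(\rho)\ll\Delta q^{-3/2}$.
\end{lem}

\begin{proof}
If $B$ is not split, then $\GG/\GG_1$ is the nonsplit torus, and \eqref{eqWeil} gives $\kappa(\rho)\ll N^{-1/2}$.

Let $B$ be split. Choose an irreducible character $\chi$ of $\GL(2,\FF_N)$ whose restriction contains $\rho$. Since $\psi(\tr g)$ is invariant under conjugation by $\GL(2,\FF_N)$, the number $\kappa(\rho)$ is the mean of $\psi(\tr g)\chi(g)/\chi(1)$ over $\SL(2,\FF_N)$.

If $\chi(1)=1$, the matrices with nonzero lower left entry contribute zero to the sum. The rest contribute $N\sum_{z\ne0}\psi(z+z^{-1})\ll N^{3/2}$. Otherwise $N-1\le\chi(1)\le N+1$. By the character table, $|\chi|\le1$ on the $O(N^2)$ elements that are not semisimple, and on the regular elements of each torus $\chi$ is, up to sign, a sum of at most two characters. The regular classes meeting a given torus all have the same size $N(N\pm1)$. So \eqref{eqWeil} gives $\sum_g\psi(\tr g)\chi(g)\ll N^{5/2}$. In both cases $\kappa(\rho)\ll N^{-3/2}$.
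\end{proof}

From now on $k\ge2$. Put $l=\lfloor n/2\rfloor\ge1$ and $l'=n-l$. Since $[\OO:\fP^n]=q^4/\Delta^2$ and $\fp_l\fp_{l'}=\varpi^k\fo$,
\begin{equation}\label{eqVol}
\vol\GG_l\cdot\vol\GG_{l'}\asymp\Delta^2q^{-3}.
\end{equation}

Let $i\le i'\le\min(2i,n)$. The map $w\mapsto w-1$ identifies $\GG_i/\GG_{i'}$ with the group of $W\in\fP^i/\fP^{i'}$ such that $\tr W\in\fp_{i'}$. The condition $\tr W\in\fp_{i'}$ says that $W$ annihilates the scalars $\varpi^k\fp_{i'}^{-1}\subset\fo$. So for $x\in\fP^{n-i'}$,
\begin{equation}\label{eqOrth}
\int_{\GG_i}\psi\bigl(\tr(x(w-1))\bigr)\,dw=0\qquad\text{unless}\quad x\in\fo+\fP^{n-i}.
\end{equation}

In particular $\GG_{l'}/\GG_n$ is abelian, and there are $Y\in\OO$ and a unit vector $v$ with
\begin{equation}\label{eqEigen}
\rho(w)v=\psi\bigl(-\tr(Y(w-1))\bigr)v\qquad(w\in\GG_{l'}).
\end{equation}
This character depends only on $Y$ modulo $\fo+\fP^l$. By \eqref{eqOrth}, a coset $g\GG_{l'}$ contributes zero to $\int\psi(\tr g)\rho(g)v\,dg$ unless $g$ lies in
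$$\Omega(Y)=\GG\cap(Y+\fo+\fP^l).$$

Write $\kappa(\rho)=\kappa'(\rho)+\kappa''(\rho)$, where $\kappa'$ is the integral over $\tr g\notin2\fb$ and $\kappa''$ is the integral over $\tr g\in2\fb$. Both sets are unions of cosets of $\GG_l$ and are stable under conjugation, so both integrals are scalars.

\subsection*{The nondegenerate term}

\begin{lem}\label{lemNondeg}
We have $\kappa'(\rho)\ll\Delta q^{-3/2}$.
\end{lem}

\begin{proof}
We may assume that there is a $g_0\in\Omega(Y)$ with $t_0=\tr g_0\notin2\fb$. Every $g\in\Omega(Y)$ is congruent to $g_0+s$ modulo $\fP^l$ for some $s\in\fo$. Taking norms gives $s(s+t_0)\in\fp_l$. As $|t_0|\gg1$, this leaves $O(1)$ classes of $s$ modulo $\fp_l$. So $\Omega(Y)$ consists of $O(1)$ cosets of $\GG_l$, and it suffices to bound the norm of
$$A=\int_{\GG_l}\psi(\tr(g_0w))\rho(w)\,dw$$
for each such $g_0$. For small $\fp$, the bound $\|A\|\le\vol\GG_l$ is enough by \eqref{eqVol}.

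For large $\fp$, the trace $t_0$ is a unit. We have
$$A^*A=\int_{\GG_l}\psi(\tr(g_0Z))\,\rho(z)\int_{\GG_l}\psi\bigl(\tr(Zg_0(w-1))\bigr)\,dw\,dz,\qquad Z=z-1 .$$
By \eqref{eqOrth} with $(i,i')=(l,l')$, the inner integral vanishes unless $Z\equiv sg_0^{-1}$ modulo $\fP^{l'}$ for some $s\in\fo$. But $\tr Z=-\nr Z\in\fp_{l'}$, so then $st_0\in\fp_{l'}$ and $z\in\GG_{l'}$. Hence $\|A\|^2\le\vol\GG_l\cdot\vol\GG_{l'}$, and \eqref{eqVol} applies.
\end{proof}

\subsection*{The degenerate term}

\begin{lem}\label{lemDeg}
There is a $c\in E$ such that, for all $a$,
$$\kappa''(\rho^{(a)})\ll\Delta q^{-3/2}\bigl(R(a_pc)+R(-a_pc)\bigr)^{1/4}.$$
\end{lem}

\begin{proof}
We may assume that some $\kappa''(\rho^{(a)})$ is nonzero. Replacing $\rho$ by that conjugate, which only multiplies $c$ by a unit of $\ZZ_p$, we assume $\kappa''(\rho)\ne0$. Then there is a $g_0\in\Omega(Y)$ with $t_0=\tr g_0\in2\fb$, and we may take $Y=g_0$. Write
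$$g_0=t_0/2+u_0j,\qquad u_0=\sqrt{1-t_0^2/4}\in\fo^\times .$$
Then $j\in\GG$ and $j^2=-1$. The elements $j$ and $\tau(\theta)=\cos\theta-j\sin\theta$ $(\theta\in\fb)$ generate an abelian group that commutes with $Y$. So we may choose $v$ in \eqref{eqEigen} to be an eigenvector of this group as well. Choose $c\in E$ with $\rho(\tau(\theta))v=\psi(2c\theta)v$.

The representation $\rho^{(a)}$ has a unit eigenvector for the same groups, with $(Y,c)$ replaced by $(a_pY,a_pc)$. We now fix $a$ and write $\rho$, $v$ for $\rho^{(a)}$ and this vector.

Let $K^\perp=\{b\in B:bj=-jb\}$, so that $B=E[j]\oplus K^\perp$. Put $\LL_i=K^\perp\cap\fP^i$ and $\LL=\frac12\LL_l$, and give $\LL_0$ volume one. Consider
$$\mathcal R=\{g\in\GG:\ \tr g\in2\fb,\ gj-jg\in\fP^l\}.$$
This is a union of cosets of $\GG_l$, and it contains every element of $\Omega(a_pY)$ with trace in $2\fb$. Therefore
$$\kappa''(\rho)=\int_{\mathcal R}\psi(\tr g)\langle\rho(g)v,v\rangle\,dg .$$
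The second condition defining $\mathcal R$ says that the component of $g$ in $K^\perp$ lies in $\LL$. An element of $E[j]$ with norm one and trace in $2\fb$ has the form $\pm(\sin\theta+j\cos\theta)=\pm j\tau(\theta)$. So the elements of $\mathcal R$ are given, each exactly once, by
$$g=\pm j\,\tau(\theta)\,h(b),\qquad h(b)=\sqrt{1-\nr b}+b,\qquad\theta\in\fb,\quad b\in\LL .$$
The Haar measure of $\GG$ is, up to a factor $\asymp1$, the quotient by $d(\nr)$ of the additive measure with $\vol\OO=1$. Since $2\OO\subset\fo[j]\oplus\LL_0\subset\OO$, it equals $C\,d\theta\,db$ with $C\asymp1$. Moreover $4\nr b\in\varpi^{k-1}\fo$ and $2\sin\theta\in8\varpi\fo$, so that
$$\tr g=\pm2\sin\theta\,\sqrt{1-\nr b}\equiv\pm2\sin\theta\pmod{\varpi^k}.$$
The integral therefore factors, and
\begin{equation}\label{eqFactor}
\kappa''(\rho)\ll\|v'\|\sum_\pm\Bigl|\int_\fb\psi\bigl(2(a_pc\,\theta\pm\sin\theta)\bigr)d\theta\Bigr|,\qquad v'=\int_\LL\rho(h(b))v\,db .
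\end{equation}

We claim that $\|v'\|\ll\Delta/q$. For small $\fp$ this follows from $\vol\LL\asymp1/q$. Let $\fp$ be large. Then $\LL=\LL_l$, and its annihilator in $K^\perp$ is $\LL_{l'}$. In the split case $\vol\LL_i=N^{-2i}$. In the other case $E[j]$ is the unramified quadratic extension, and $\vol\LL_i=N^{-2\lfloor i/2\rfloor}$. In both cases $\vol\LL_l\cdot\vol\LL_{l'}=\Delta^2/q^2$.

Since $3l\ge n$, we have $h(b)\equiv1+b+b^2/2$ modulo $\fP^n$, and so
$$h(b)^{-1}h(b+b')\equiv h(b')\bigl(1+\tfrac12(b'b-bb')\bigr)\pmod{\fP^n}.$$
The last factor represents an element of $\GG_{l'}/\GG_n$. It multiplies $v$ by $\psi(-a_pu_0\tr(jb'b))$. Hence
$$\|v'\|^2=\int_\LL\langle\rho(h(b'))v,v\rangle\int_\LL\psi\bigl(-a_pu_0\tr(jb'b)\bigr)\,db\,db'\le\vol\LL_{l'}\cdot\vol\LL_l ,$$
which proves the claim. The lemma now follows from \eqref{eqFactor} and Lemma~\ref{lemAiry}, after the substitution $\theta\mapsto-\theta$ in one of the two integrals.
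\end{proof}

Lemmas~\ref{lemTame}, \ref{lemNondeg} and \ref{lemDeg} give the first assertion of Proposition~\ref{propLocal}. For trivial $\rho$ we can take $Y=0$, and every element of $\Omega(0)$ has trace $\pm2$ modulo $\varpi$. If $p$ is odd, this shows that $\kappa''(\rho)=0$, which gives the second assertion.

\section{The distribution of traces}\label{secTraces}

We return to the global notation.

\subsection{Fourier coefficients}

\begin{thm}\label{thmFourier}
Let $\psi$ be a character of $\prod_\fp\fo_\fp$ of conductor $\fq$, and let $\beta$ be given by \eqref{eqBeta}. Then
$$\int_U\varphi(u)\psi(\tr u)\,du\ll I\,\Nm\fq^{-1/\beta+\eta}.$$
\end{thm}

\begin{proof}
Let $\Pi$ be the representation of $\GG$ induced from $\varphi$. By the formula for an induced character, the integral equals $\int_\GG\psi(\tr g)\operatorname{trace}\Pi(g)\,dg$. Its modulus is therefore at most
\begin{equation}\label{eqInduced}
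\sum_\rho\dim\rho\prod_{\fp\mid\fq}|\kappa(\rho_\fp)| ,
\end{equation}
where $\rho=\bigotimes\rho_\fp$ runs over the irreducible constituents of $\Pi$, with multiplicity. Here $\sum\dim\rho=[\GG:U]$. Let $q_\fp$ be the norm of the $\fp$-part of $\fq$. Proposition~\ref{propLocal} gives $\kappa(\rho_\fp)\ll\Delta_\fp q_\fp^{-4/3}$. With the divisor bound, this proves the theorem for $\beta=3/4$.

Now let $\varphi=1$. Then $\Pi$ is a permutation representation, so its constituents are permuted by $\rho\mapsto\rho^{(a)}$. We may therefore replace each product in \eqref{eqInduced} by its mean over $a\in\widehat\ZZ^\times$. Put $d^*=\max(d,4)$, so that
$$\frac1{\beta_d}=\frac43+\frac2{3d^*}.$$
Write $R_\fp(a)=R(a_pc_\fp)+R(-a_pc_\fp)$, with $c_\fp$ from Proposition~\ref{propLocal}. Since $R_\fp(a)\le2q_\fp^{2/3}$,
$$\kappa(\rho_\fp^{(a)})\ll\Delta_\fp q_\fp^{-3/2}R_\fp(a)^{1/4}\ll\Delta_\fp q_\fp^{-1/\beta_d}R_\fp(a)^{1/d^*}.$$

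Let $n_\fp=[F_\fp:\QQ_p]$. The absolute value $|\cdot|^{1/n_\fp}$ extends that of $\QQ_p$. So for $z>1$, the set of $a_p\in\ZZ_p^\times$ with $|a_pc-1|^{1/n_\fp}<1/z$ has diameter less than $1/z$, and hence relative measure at most $2/z$. It follows that the mean of $R_\fp(a)^{1/n_\fp}$ is $O(\log 2q_\fp)$. Since $\sum_{\fp\mid p}n_\fp=d\le d^*$, H\"older's inequality with the exponents $d^*/n_\fp$ bounds the mean of the product of the $R_\fp(a)^{1/d^*}$ over the primes $\fp\mid\fq$ above one $p$. The components $a_p$ are independent. So the mean of $\prod_{\fp\mid\fq}R_\fp(a)^{1/d^*}$ is $O(\Nm\fq^\eta)$, and the theorem follows.
\end{proof}

\subsection{Local densities}
Push the measure $\varphi(u)\,du$ on $U_S$ forward by the trace to $\prod_{\fp\in S}\fo_\fp$. Let $b(\fq)$ be the largest modulus of a Fourier coefficient of conductor $\fq$ of this measure. As $b(\fq)\le1$, we have $b(\fq)\le b(\fq)^{\beta+2\eta}$ for small $\eta$. Theorem~\ref{thmFourier} and Lemma~\ref{lemLevel} then give
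\begin{equation}\label{eqL1}
\sum_\fq\Nm\fq\,b(\fq)\ll I^{\beta+2\eta}\prod_{\fp\in S}(1-\Nm\fp^{-\eta})^{-1}\ll I^\beta V^{3\eta},
\end{equation}
where $\fq$ runs over the ideals supported on $S$. So the measure has a continuous density $\nu_S^\varphi\ll I^\beta V^\eta$, and $|\nu_S^\varphi|\le\nu_S^1$.

The trace on $\SU(2)$ has density $\frac1{2\pi}\sqrt{4-z^2}$ on $[-2,2]$. Its Fourier transform is $O((1+|\xi|)^{-3/2})$. Let $\nu_\infty(t)$ be the product of these densities at $t_2,\dots,t_d$, and put
$$\omega_\varphi(t)=D^{1/2}\nu_\infty(t)\nu_S^\varphi(t)\qquad(t\in\fo_F).$$
By \eqref{eqArea},
\begin{equation}\label{eqSup}
|\omega_\varphi(t)|\le\omega_1(t)\ll D^{-1/2}V^{\beta+\eta}.
\end{equation}

Let $\fp\notin S$. By the second part of Proposition~\ref{propLocal}, the trace on $\GG_\fp$ has a continuous density $\nu_\fp=\sum_{k\ge0}\lambda_{\fp^k}$, where $\lambda_{\fp^k}$ is the part of the Fourier series with conductor exactly $\fp^k$. Moreover $\lambda_{\fp^0}=1$ and $\lambda_{\fp^k}\ll\Nm\fp^{-k/2}$. Extend $\lambda_\fq$ multiplicatively to the ideals prime to $S$, and define
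$$Z_t^Q=\sum_\fq\lambda_\fq(t)e^{-\Nm\fq/Q}\ll Q^{1/2+\eta}\qquad(Q\ge1).$$

\subsection{Poisson summation}

\begin{lem}\label{lemPoisson}
Let $X\ge2$, $Q\ge1$ and $0<b-a\le X$. With $t$ running over $\fo_F$,
\begin{align}
\sum_{a<t_1\le b}\omega_1(t)&\ll b-a+V^\beta(VX)^\eta,\label{eqMass}\\
\sum_{a<t_1\le b}\omega_\varphi(t)Z_t^Q&=\langle\varphi\rangle(b-a)+O\bigl(V^\beta Q^{1/2}(VXQ)^\eta\bigr).\label{eqTrunc}
\end{align}
\end{lem}

\begin{proof}
Let $w$ be the continuous function that is $1$ on $[a,b]$, zero outside $[a-1,b+1]$, and linear in between. The function $f(t)=w(t_1)\nu_\infty(t)$ on $\RR^d$ satisfies
$$\widehat f(\xi)\ll\min\bigl(X,|\xi_1|^{-1},|\xi_1|^{-2}\bigr)\prod_{i\ge2}(1+|\xi_i|)^{-3/2}.$$
Applying Lemma~\ref{lemBox} to dyadic boxes, we find for every nonzero integral ideal $\fq$ that
$$\sum_{0\ne\xi\in(\fq\fd)^{-1}}|\widehat f(\xi)|\ll D\,\Nm\fq\,\log X .$$
The characters of $\prod\fo_\fp$ restrict to the characters $t\mapsto e(\Tr\xi t)$ of $\fo_F$, with $\xi\in F/\fd^{-1}$. Those of conductor $\fq$ have $\xi\in(\fq\fd)^{-1}$. Let $g$ be a continuous function on $\prod\fo_\fp$ with mean $g_0$, whose Fourier coefficients of conductor $\fq$ are bounded by $b_g(\fq)$. Poisson summation over $\fo_F$ gives
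$$D^{1/2}\sum_tf(t)g(t)=g_0\,(b-a+1)+O\Bigl(D\log X\sum_\fq\Nm\fq\,b_g(\fq)\Bigr),$$
provided that the last sum converges.

For $g=\nu_S^1$, this and \eqref{eqL1}, \eqref{eqArea} give \eqref{eqMass}. For $g(t)=\nu_S^\varphi(t)Z_t^Q$ we have $g_0=\langle\varphi\rangle$, and
$$\sum_\fq\Nm\fq\,b_g(\fq)\ll I^\beta V^\eta\sum_\fq\Nm\fq^{-1/2+\eta}e^{-\Nm\fq/Q}\ll I^\beta V^\eta Q^{1/2+2\eta}.$$
This is \eqref{eqTrunc} with the weight $w$. The two end intervals of length one are removed by \eqref{eqMass} and the pointwise bound for $Z_t^Q$.
\end{proof}

\subsection{The singular series}
For $t\in\TT$ put $Z_t(s)=\sum_\fq\lambda_\fq(t)\Nm\fq^{-s}$.

\begin{lem}\label{lemEuler}
For $t\in\TT(X)$ we have $Z_t(s)=L(1+s,\chi_t)\sum_\fa e_t(\fa)\Nm\fa^{-s}$, where
$$\sum_\fa|e_t(\fa)|\,\Nm\fa^{1/2-\eta}\ll(VX)^\eta .$$
In particular, with $L_\fp=(1-\chi_t(\fp)/\Nm\fp)^{-1}$,
\begin{equation}\label{eqZ0}
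Z_t(0)=L(1,\chi_t)\prod_{\fp\in S}L_\fp^{-1}\prod_{\fp\notin S}L_\fp^{-1}\nu_\fp(t).
\end{equation}
\end{lem}

\begin{proof}
Write $N=\Nm\fp$ and $\chi=\chi_t(\fp)$. Suppose that $\fp\notin S$ and $\fp\nmid t^2-4$. Then $\SL(2,\FF_N)$ has $N^2+\chi N$ elements of trace $t$. By Hensel's lemma $\nu_\fp$ is constant on $t+\fp\fo_\fp$, with value $N/(N-\chi)$. So $\lambda_\fp(t)=\chi/(N-\chi)$, and $\lambda_{\fp^k}(t)=0$ for $k\ge2$. The Euler factor of $Z_t(s)/L(1+s,\chi_t)$ is then
$$1+\frac{N^{-s}-N^{-2s}}{N(N-\chi)}.$$
At each remaining prime, the Euler factor converges absolutely on $\R s=-1/2+\eta$, with sum of moduli $O(1)$. Lemma~\ref{lemLevel} and the divisor bound control the product of these factors.
\end{proof}

\section{Multiplicities of lengths}\label{secMult}

For $t\in\TT$ let
$$m_\varphi(t)=\sum_{\tr\gamma=t}\varphi(\gamma)\,l(\gamma_0),$$
where $\gamma$ runs over conjugacy classes of $\Gamma$ and $\gamma_0$ is the primitive class under $\gamma$.

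\begin{lem}\label{lemMult}
We have
$$\frac{m_\varphi(t)}{2\sqrt{t_1^2-4}}=\omega_\varphi(t)Z_t(0)+r(t),\qquad|r(t)|\le\omega_1(t)Z_t(0).$$
Moreover $r(t)=0$ if $K_t/F$ ramifies at some prime outside $S$.
\end{lem}

\begin{proof}
Write $K=K_t$ and $\chi=\chi_t$. Let $G$ be the algebraic group of elements of norm one in $B$, and let $W\subset G$ be the smooth surface $\tr=t$. If $K$ does not embed in $B$, then $K$ splits at some $\fp\in\Sigma$. Then $W(F_\fp)$ is empty and $m_\varphi(t)=\omega_1(t)=0$. So we fix $\gamma\in W(F)$ and identify $K$ with $F[\gamma]$. The centralizer $T$ of $\gamma$ in $G$ is the norm one torus of $K$.

Choose an invariant volume form $\alpha_G$ on $G$ over $F$, and put $\alpha_W=\alpha_G/d(\tr)$. The form $\alpha_W$ is invariant under conjugation by $B^\times$. Let $\alpha_T=\alpha_G/\alpha_W$ be the form on $T$ given by $W\cong G/T$. We use Lebesgue measure at the real places and $\vol\fo_\fp=1$ at the primes. On the adelic points of $G$, $T$ and $W$ we take the compatible measures
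$$D^{-3/2}\prod_v|\alpha_G|_v,\qquad\frac{D^{-1/2}}{L(1,\chi)}\prod_vL_v|\alpha_T|_v,\qquad\frac{L(1,\chi)}{D}\prod_vL_v^{-1}|\alpha_W|_v ,$$
where $L_v=1$ at the real places. Then $T(F)\backslash T(\Ad)$ has volume $2$ \cite{Ono}.

Choose a continuous function $\phi_1\ge0$ of compact support and integral one on the points of $W$ at the first real place. Let $\phi$ be the function on $W(\Ad)$ that is $\phi_1$ at this place, $1$ at the other real places, and $\varphi\mathbf 1_U$ at the finite places. Let $v_0$ be the volume of $\SU(2)^{d-1}\times U$ for $\prod|\alpha_G|_v$. We compute in two ways the integral
$$J=\int_{G(F)\backslash G(\Ad)}\ \sum_{\gamma'\in W(F)}\phi(g^{-1}\gamma'g)\,dg .$$

By strong approximation, the domain of integration is $\Gamma\backslash(\SL(2,\RR)\times\SU(2)^{d-1}\times U)$. By Weyl's integration formula, $|\alpha_T|=dz/\sqrt{t_1^2-4}$ on the torus $\{\pm\operatorname{diag}(e^z,e^{-z})\}$. So the centralizer $\pm\langle\gamma'_0\rangle$ of $\gamma'$ in $\Gamma$ has covolume $l(\gamma_0')/(2\sqrt{t_1^2-4})$. Grouping the terms by conjugacy classes of $\Gamma$ gives
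\begin{equation}\label{eqJ1}
J=D^{-3/2}v_0\,\frac{m_\varphi(t)}{2\sqrt{t_1^2-4}}.
\end{equation}

Next we group the terms by $G(F)$-orbits. By the Skolem--Noether theorem, the map $b\gamma b^{-1}\mapsto\nr b$ identifies these orbits with $\nr(B^\times)/\Nm_{K/F}K^\times$, and similarly for the $G(\Ad)$-orbits on $W(\Ad)$. Put $\chi^*(b\gamma b^{-1})=\chi(\nr b)$ on $W(\Ad)$. By class field theory and the norm theorems of Hasse and Hasse--Schilling, an adelic orbit contains exactly one rational orbit if $\chi^*=1$ on it, and none otherwise. Each rational orbit contributes twice the integral of $\phi$ over its adelic orbit. Hence
\begin{equation}\label{eqJ2}
J=\int_{W(\Ad)}(1+\chi^*)\,\phi .
\end{equation}

The densities of \S\ref{secTraces} at $t$ are the local integrals of $\phi$ against $|\alpha_W|$, divided by the volumes of the corresponding compact groups. So \eqref{eqZ0} gives
$$\int_{W(\Ad)}\phi=D^{-3/2}v_0\,\omega_\varphi(t)Z_t(0),\qquad\int_{W(\Ad)}|\phi|=D^{-3/2}v_0\,\omega_1(t)Z_t(0).$$
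Comparison of \eqref{eqJ1} and \eqref{eqJ2} proves the first assertion.

Finally, suppose that $K/F$ ramifies at $\fp\notin S$. Then some $b\in\GL(2,\fo_\fp)$ has $\chi(\det b)=-1$. Conjugation by $b$ preserves $\phi$ and the measure, and changes the sign of $\chi^*$. So $\int\chi^*\phi=0$.
\end{proof}

\section{The prime geodesic theorem}\label{secMain}

In this section $X\ge2$ and $P=V^\beta\le X$. Thus $P\gg1$ and $D\ll X$, and $V^\eta$ may be replaced by $X^\eta$.

\subsection{The tail of the singular series}
For a nontrivial quadratic Hecke character $\chi$ modulo $\ff$, put
$$\Theta_\chi(z)=\frac1z\sum_\fm\chi(\fm)e^{-\Nm\fm/z},\qquad\text{so that}\qquad\int_0^Q\Theta_\chi(z)\frac{dz}z=\sum_\fm\frac{\chi(\fm)}{\Nm\fm}e^{-\Nm\fm/Q}.$$
The function $\Theta_\chi$ decays rapidly as $z\to0$, and it is $O(z^\eta)$ for $z\ge1$. Mellin inversion and the convexity bound \cite{Rad} give
\begin{equation}\label{eqConvex}
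\Theta_\chi(z)\ll z^{-1/2}(D\,\Nm\ff)^{1/4+\eta}.
\end{equation}
Hence $\int_0^\infty|\Theta_{\chi_t}(z)|\,dz/z\ll X^\eta$ for $t\in\TT(X)$. By Lemma~\ref{lemEuler}, $Z_t(0)\ll X^\eta$ and
\begin{equation}\label{eqTailExact}
Z_t(0)-Z_t^Q=\sum_\fa e_t(\fa)\int_{Q/\Nm\fa}^\infty\Theta_{\chi_t}(z)\frac{dz}z .
\end{equation}
Splitting the sum at $\Nm\fa=Q^{1/2}$, we obtain
\begin{equation}\label{eqTail}
Z_t(0)-Z_t^Q\ll X^\eta\bigl(Q^{-1/5}+\Xi_t\bigr),\qquad\Xi_t=\int_{Q^{1/2}}^\infty|\Theta_{\chi_t}(z)|\frac{dz}z .
\end{equation}

\begin{lem}\label{lemMoment}
Let $r$ be a positive integer with $Q^r\ge X^{10}$. Then $\sum_{t\in\TT(X)}\Xi_t^{2r}\ll X^\eta$.
\end{lem}

\begin{proof}
By Lemma~\ref{lemTraces}(3), it suffices to sum over the set $\mathcal X$ of distinct characters $\chi_t$. This set has $O(X)$ elements, and their conductors have norm $O(X^2)$. Let $L\ge X^5$. For $\chi\in\mathcal X$, the bound \eqref{eqConvex} gives
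$$\sum_{\chi'\in\mathcal X}\Bigl|\sum_\fm\chi(\fm)\chi'(\fm)e^{-\Nm\fm/L}\Bigr|\ll L^{1+\eta}+L^{1/2}X^{9/4+\eta}\ll L^{1+\eta}.$$
By duality it follows that, for all complex numbers $a_\fm$,
$$\sum_{\chi\in\mathcal X}\Bigl|\sum_{\Nm\fm\le L}a_\fm\chi(\fm)\Bigr|^2\ll L^{1+\eta}\sum_\fm|a_\fm|^2 .$$
Let $Q^{1/2}\le z\le X^5$. Up to a negligible error, $\Theta_\chi(z)^r$ is such a sum, with $L=z^{r+\eta}\ge X^5$ and $a_\fm\ll z^{-r+\eta}$. So $\sum_\chi|\Theta_\chi(z)|^{2r}\ll X^\eta$. Minkowski's inequality now handles the part $z\le X^5$ of the integral. The remaining part is $O(1/X)$ for each $\chi$, by \eqref{eqConvex}.
\end{proof}

\subsection{The main estimate}
For $1/2\le\sigma<1$, let $\mathrm H(\sigma)$ denote the hypothesis that
$$L(s,\chi)\ll(D\,\Nm\ff\,|s|)^\eta\qquad(\R s=\sigma)$$
for the nontrivial primitive quadratic Hecke characters of the fields under consideration. Thus $\mathrm H(1/2)$ is the Lindel\"of hypothesis.

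\begin{prop}\label{propMain}
Let $P\le H\le X$ and $1\le Q\le X^{10}$. Let $2\le x\le x'\le X^2/4$, with $\sqrt{x'}-\sqrt x\le H$. Then
$$\pi_M(x',\varphi)-\pi_M(x,\varphi)=\langle\varphi\rangle\bigl(\li(x')-\li(x)\bigr)+O(X^{1+\eta}\mathcal E),$$
where, for any positive integer $r$ with $Q^r\ge X^{10}$,
$$\mathcal E=PQ^{1/2}+HQ^{-1/5}+H(P/H)^{1/(2r)}.$$
Under $\mathrm H(\sigma)$ one may instead take $\mathcal E=PQ^{1/2}+HQ^{\sigma-1}$. In addition, $\pi_M(2)\ll X^\eta P$.
\end{prop}

\begin{proof}
Let $2\le a<b\le X$ with $b-a\le H$. We first show that
\begin{equation}\label{eqSumM}
\sum_{t\in\TT,\ a<t_1\le b}\frac{m_\varphi(t)}{2\sqrt{t_1^2-4}}=\langle\varphi\rangle(b-a)+O(X^\eta\mathcal E).
\end{equation}
We apply Lemma~\ref{lemMult}. By Lemma~\ref{lemTraces}(4) there are $O(D^{1/2}X^\eta)$ nonzero terms $r(t)$, and by \eqref{eqSup} each is $O(D^{-1/2}PX^\eta)$. Their sum is admissible. If $Z_t(0)$ is replaced by $Z_t^Q$, the remaining sum is evaluated in \eqref{eqTrunc}. To estimate the cost of this replacement we use \eqref{eqTail}. By \eqref{eqMass} we have $\sum\omega_1(t)\ll X^\eta H$. H\"older's inequality, \eqref{eqSup} and Lemma~\ref{lemMoment} give
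$$\sum_t\omega_1(t)\,\Xi_t\le\Bigl(\sum_t\omega_1(t)\Bigr)^{1-\frac1{2r}}\Bigl(\sum_t\omega_1(t)\,\Xi_t^{2r}\Bigr)^{\frac1{2r}}\ll X^\eta H(P/H)^{1/(2r)}.$$
This proves \eqref{eqSumM}. Under $\mathrm H(\sigma)$ we have $\Theta_{\chi_t}(z)\ll X^\eta z^{\sigma-1}$. Then \eqref{eqTailExact} and Lemma~\ref{lemEuler} give $Z_t(0)-Z_t^Q\ll X^\eta Q^{\sigma-1}$, and \eqref{eqSumM} holds with the second value of $\mathcal E$.

A geodesic has norm at most $u$ exactly when $t_1\le u^{1/2}+u^{-1/2}$. Under the substitution $z=u^{1/2}+u^{-1/2}$ we have $2\sqrt{z^2-4}\,dz=(1-1/u)^2du$. So partial summation in \eqref{eqSumM} gives
$$\sum_{x<N_\gamma\le u}\varphi(\gamma)\,l(\gamma_0)=\langle\varphi\rangle(u-x)+O(X^{1+\eta}\mathcal E)\qquad(x\le u\le x').$$

Lemma~\ref{lemMult}, \eqref{eqMass} and Lemma~\ref{lemTraces}(1) show that
$$\pi_M(u)\ll X^\eta u^{1/2}(u^{1/2}+P)\qquad(1\le u\le X).$$
This includes the last assertion. It also shows that the imprimitive geodesics contribute $O(\pi_M(X)\log X)=O(X^{1+\eta}P)$ to the preceding sum. We discard them, and a second partial summation removes the weight $l(\gamma)=\log N_\gamma$.
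\end{proof}

\subsection{The main theorem}

\begin{thm}\label{thmMain}
Let $\Gamma$ be a congruence group of degree $d$, let $\varphi$ be a congruence character, and let $\beta$ be given by \eqref{eqBeta}. Let $0<\eps\le1/2$.
\begin{enumerate}
\item If $x\ge2$ and $V^\beta x^{1/2+\eps}\le y\le x$, then
$$\pi_M(x+y,\varphi)-\pi_M(x,\varphi)=\langle\varphi\rangle\int_x^{x+y}\frac{dv}{\log v}+O_{d,\eps}\bigl(yx^{-\eps^2/13}\bigr).$$
\item If $u\ge\max(2,V^{2\beta+\eps})$, then
$$\pi_M(u,\varphi)=\langle\varphi\rangle\li(u)+O_{d,\eps}\bigl(u^{1-\eps^2/210}\bigr).$$
\end{enumerate}
\end{thm}

\begin{proof}
For (1), apply Proposition~\ref{propMain} with
$$X=3\sqrt x,\qquad H=y/\sqrt x,\qquad Q=X^{2\eps},\qquad r=\lceil5/\eps\rceil\le6/\eps .$$
Since $P/H\le x^{-\eps}$, we get $\mathcal E\ll Hx^{-\eps^2/12}$, and (1) follows.

In (2), the hypothesis and $\beta\le3/4$ give $P\le u^{1/2-\eps/4}$. Apply the proposition to the interval $(2,u]$, with $X=H=2\sqrt u$, $Q=X^{\eps/2}$ and $r=\lceil20/\eps\rceil\le24/\eps$. Then $\mathcal E\ll Hu^{-\eps^2/192}$, and the term $\pi_M(2,\varphi)$ is absorbed by the error.
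\end{proof}

\begin{thm}\label{thmLind}
Assume $\mathrm H(\sigma)$. For $u\ge\max(2,V^{2\beta})$ and every $\eps>0$,
$$\pi_M(u,\varphi)=\langle\varphi\rangle\li(u)+O\Bigl(u^{1+\eps}\bigl(V^{2\beta}/u\bigr)^{\frac{1-\sigma}{3-2\sigma}}\Bigr).$$
For $\sigma=1/2$ the error term is $O(V^{\beta/2}u^{3/4+\eps})$.
\end{thm}

\begin{proof}
Apply Proposition~\ref{propMain} to $(2,u]$, with $X=H=2\sqrt u$ and $Q=(H/P)^{2/(3-2\sigma)}$.
\end{proof}

\subsection{Subgroups of $\PSL(2,\ZZ)$}
Take $F=\QQ$ and $B=M_2(\QQ)$. Then $\beta_1=2/3$, and $V$ is $\pi/3$ times the index. Theorem~\ref{thmMain} says that every congruence subgroup of index $m$ satisfies
$$\pi_M(u)\sim\li(u)\qquad(u\ge m^{4/3+\eps}),$$
uniformly and with a power saving. Under the Lindel\"of hypothesis for real Dirichlet characters, the error is $O(m^{1/3}u^{3/4+\eps})$ in this range.

The zero-free half-plane $\R s>7/8$ announced in \cite{OAI} would imply $\mathrm H(\sigma)$ over $\QQ$ for every $\sigma>7/8$. It would thus give the error $O(m^{2/15}u^{9/10+\eps})$. None of our theorems depends on that announcement.

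\section{Optimality and the Huber constant}\label{secSharp}

In this section $F$, $B$ and $\OO$ are fixed, and constants may depend on them. For an interval $J=(x,x+y]$ we write $\pi_M(J,\varphi)=\pi_M(x+y,\varphi)-\pi_M(x,\varphi)$, and $\pi_M(J)$ when $\varphi=1$.

\subsection{Extremal groups}

\begin{thm}\label{thmSharp}
\leavevmode
\begin{enumerate}
\item There is a sequence of congruence groups $\Gamma'\subset\Gamma\subset\OO^1$, with $[\Gamma:\Gamma']\le2$ and $V\to\infty$, that has the following property. For each $x_0\ge V^{2\beta_d}$ there is an interval $J=(x,x+y]$ with $x\asymp x_0$, $y\asymp V^{\beta_d}x^{1/2}$ and $y\le x$, such that
$$\pi_{M'}(J)\ge2\pi_M(J),\qquad M'=\Gamma'\backslash\HH .$$
\item There is a sequence of congruence groups $\Gamma\subset\OO^1$ with $V\to\infty$, each with congruence characters $\varphi_1,\varphi_2,\varphi_3\ne1$, that has the following property. For each $x_0\ge V^{3/2}$ there is an interval $J=(x,x+y]$ with $x\asymp x_0$, $y\asymp V^{3/4}x^{1/2}$ and $y\le x$, such that
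$$\max_i|\pi_M(J,\varphi_i)|\ge\tfrac15\,\pi_M(J).$$
\end{enumerate}
Consequently $\beta$ cannot be replaced by a smaller number in either part of Theorem~\ref{thmMain}.
\end{thm}

\begin{proof}
Fix a prime $p\equiv1\pmod4$ that does not divide $D$ and lies under no prime of $\Sigma$. Let $b$ be a large power of $p$. By Dirichlet's unit theorem there is a unit $\mu\in\fo_F^\times$ such that $\xi=\mu/b$ satisfies
$$|\xi_1|\asymp b^{-d},\qquad|\xi_1|+\dots+|\xi_d|\le1/16 .$$
Indeed, one chooses $|\mu_2|,\dots,|\mu_d|$ comparable with $b$ and at most $b/(32d)$. For integers $n\ge1$, let $J_n$ and $J'_n$ be the intervals of norms that correspond to
$$n+\tfrac13<|\xi_1|t_1\le n+\tfrac23\qquad\text{and}\qquad n<|\xi_1|t_1\le n+\tfrac1{24}.$$
Both have the form $(x,x+y]$ with $x\asymp n^2b^{2d}$, $y\asymp b^dx^{1/2}$ and $y\le x$.

\emph{Part (1) for $d\le4$.} Let $b=p^{2m}$, and let $\Gamma=\Gamma'$ consist of the elements $\pm(1+p^mZ)$ of $\OO^1$ with $Z\in\OO$. Then $V\asymp p^{3md}$, so $b^d\asymp V^{2/3}$. As in \cite{BS}, the trace of such an element is $t=\pm(2-b\nr Z)$. So $\Tr(\xi(t\mp2))$ is an integer, and $\xi_1t_1$ is within $1/4$ of an integer. Hence $\pi_M(J_n)=0$.

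\emph{The remaining groups.} Let $b=p^{3m}$ and $\Lambda=\fo_F\otimes\ZZ_p$, and let $\iota\in\ZZ_p$ be a square root of $-1$. Identify $\prod_{\fp\mid p}\GG_\fp$ with $\SL(2,\Lambda)$. Let $\Gamma^*$ consist of the $\gamma\in\OO^1$ whose lower left entry lies in $b\Lambda$ and whose upper left entry has the form
$$\iota^\nu\exp z,\qquad\nu\in\ZZ/4\ZZ,\quad z\in p^m\Lambda .$$
Its index is $\asymp p^{3md}\cdot p^{md}$. Put $\psi(z)=e(\Tr(\mu z)/b)$ on $\Lambda/b\Lambda$. The upper left entry is multiplicative modulo $b$, so
$$\varphi_1(\gamma)=\psi(2\iota z),\qquad\varphi_2(\gamma)=(-1)^\nu,\qquad\varphi_3=\varphi_1\varphi_2$$
are congruence characters of $\Gamma^*$. Since $\Tr\Lambda=\ZZ_p$, their orders are $p^{2m}$, $2$ and $2p^{2m}$. If $\nu$ is odd, the trace $t$ of $\gamma$ satisfies
$$t\equiv\pm\iota\bigl(\exp z-\exp(-z)\bigr)\equiv\pm2\iota z\pmod{b\Lambda},$$
because there is no quadratic term and $z^3\in b\Lambda$. Thus
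\begin{equation}\label{eqOdd}
\varphi_1(\gamma)=e(\pm\Tr\xi t)\qquad\text{whenever }\varphi_2(\gamma)=-1 .
\end{equation}
Note also that $|\Tr\xi t-\xi_1t_1|\le1/8$.

\emph{Part (1) for $d\ge5$.} Let $\Gamma=\ker\varphi_1$ and $\Gamma'=\Gamma\cap\ker\varphi_2$. Then $[\Gamma:\Gamma']=2$ and $V\asymp p^{m(4d+2)}$, so $b^d\asymp V^{3d/(4d+2)}$. By \eqref{eqOdd}, $\xi_1t_1$ is within $1/8$ of an integer for every element of $\Gamma\setminus\Gamma'$. So every prime geodesic of $M$ with norm in $J_n$ comes from $\Gamma'$. It therefore lifts to two prime geodesics of $M'$ of the same norm, and $\pi_{M'}(J_n)\ge2\pi_M(J_n)$.

\emph{Part (2).} Let $\Gamma=\Gamma^*$, so that $b^d\asymp V^{3/4}$, and let $J=J'_n$. If $N_\gamma\in J$ and $\varphi_2(\gamma)=-1$, then $\Tr\xi t$ is within $1/6$ of an integer. So $\R\varphi_1(\gamma)\ge1/2$ by \eqref{eqOdd}. It follows that
$$\R\bigl(\pi_M(J,\varphi_1)-\pi_M(J,\varphi_3)\bigr)\ge\tfrac12\bigl(\pi_M(J)-\pi_M(J,\varphi_2)\bigr),$$
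which gives (2).

We turn to the last assertion. Take $x_0=V^{2\beta}$, so that $y\asymp x$. By (1), the numbers $\pi_M(J)$ and $\pi_{M'}(J)$ cannot both be asymptotic to $\int_Jdv/\log v$. In (2), Theorem~\ref{thmMain} gives $\pi_M(J)\asymp x/\log x$, because $\beta_d<3/4$. So some $|\pi_M(J,\varphi_i)|$ is $\gg x/\log x$. Either conclusion would contradict each part of Theorem~\ref{thmMain} with a smaller $\beta$.
\end{proof}

\subsection{Lower bound for the Huber constant}

\begin{thm}\label{thmHuberLow}
There is a sequence of congruence groups in $\OO^1$ with $V\to\infty$ and $C_M\gg V^{\beta_d/2}$.
\end{thm}

\begin{proof}
Let $\mathcal A$ be the number of terms of the sum in \eqref{eqHuber}. By Lemma~\ref{lemTraces}(1) there is a fixed $u_0\in(1,2)$ with $\pi_M(u_0)=0$. Since $\li(u_0^{s_j})\le\li(u_0)<0$, we get $\mathcal A\ll C_M$.

For congruence groups, every $s_j\ne1$ is at most $3/4$. This is Selberg's bound, extended to all $F$ and $B$ by \cite{GJ} and the Jacquet--Langlands correspondence. So for $J=(x,x+y]$ with $y\le x$ and $x$ large,
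$$\pi_M(J)=\int_J\frac{dv}{\log v}+O\Bigl(C_M\frac{x^{3/4}}{\log x}\Bigr).$$
Apply this to $M$ and $M'$ from Theorem~\ref{thmSharp}(1), with $x\asymp y\asymp V^{2\beta_d}$. The inequality $\pi_{M'}(J)\ge2\pi_M(J)$ forces $C_M+C_{M'}\gg x^{1/4}\asymp V^{\beta_d/2}$.
\end{proof}

\begin{thebibliography}{CWZ22}

\bibitem[AR26a]{AR1} A. Acosta Reche, \emph{Chebotarev geodesic theorem: split case}, arXiv:2606.25903.

\bibitem[AR26b]{AR2} A. Acosta Reche, \emph{Chebotarev geodesic theorem: non-split case}, arXiv:2608.04923.

\bibitem[AR26c]{AR3} A. Acosta Reche, \emph{On the prime geodesic theorem}, arXiv:2610.01998.

\bibitem[Alt15]{Alt} S. A. Altu\u{g}, \emph{Beyond endoscopy via the trace formula: 1. Poisson summation and isolation of special representations}, Compos. Math. \textbf{151} (2015), 1791--1820.

\bibitem[Ass19]{Ass} E. Assing, \emph{On the size of $p$-adic Whittaker functions}, Trans. Amer. Math. Soc. \textbf{372} (2019), 5287--5340.

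\bibitem[Avd26]{Avd} M. Avdispahi\'c, \emph{Direct spectral majorants and an algorithm for bounding Huber's constant}, arXiv:2611.32398.

\bibitem[BS94]{BS} P. Buser and P. Sarnak, \emph{On the period matrix of a Riemann surface of large genus}, Invent. Math. \textbf{117} (1994), 27--56.

\bibitem[Byk94]{Byk} V. A. Bykovski\u\i, \emph{Density theorems and the mean value of arithmetic functions on short intervals}, Zap. Nauchn. Sem. POMI \textbf{212} (1994), 56--70.

\bibitem[CWZ22]{CWZ} G. Cherubini, H. Wu and G. Z\'abr\'adi, \emph{On Kuznetsov--Bykovskii's formula of counting prime geodesics}, Math. Z. \textbf{300} (2022), 881--928.

\bibitem[FJK11]{FJK} J. S. Friedman, J. Jorgenson and J. Kramer, \emph{An effective bound for the Huber constant for cofinite Fuchsian groups}, Math. Comp. \textbf{80} (2011), 1163--1196.

\bibitem[FLN10]{FLN} E. Frenkel, R. Langlands and B. C. Ng\^o, \emph{Formule des traces et fonctorialit\'e: le d\'ebut d'un programme}, Ann. Sci. Math. Qu\'ebec \textbf{34} (2010), 199--243.

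\bibitem[Fra21]{Fra} M. Fr\k{a}czyk, \emph{Strong limit multiplicity for arithmetic hyperbolic surfaces and $3$-manifolds}, Invent. Math. \textbf{224} (2021), 917--985.

\bibitem[GJ78]{GJ} S. Gelbart and H. Jacquet, \emph{A relation between automorphic representations of $\GL(2)$ and $\GL(3)$}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{11} (1978), 471--542.

\bibitem[Hej83]{Hej} D. A. Hejhal, \emph{The Selberg trace formula for $\PSL(2,\RR)$}, Vols. 1 and 2, Lecture Notes in Math. 548 and 1001, Springer, 1976 and 1983.

\bibitem[JK02]{JK} J. Jorgenson and J. Kramer, \emph{On the error term of the prime geodesic theorem}, Forum Math. \textbf{14} (2002), 901--913.

\bibitem[Kan26]{Kan} I. Kaneko, \emph{The prime geodesic theorem for the modular orbifold}, arXiv:2402.12133, version of 2026.

\bibitem[KSV07]{KSV} M. G. Katz, M. Schaps and U. Vishne, \emph{Logarithmic growth of systole of arithmetic Riemann surfaces along congruence subgroups}, J. Differential Geom. \textbf{76} (2007), 399--422.

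\bibitem[Li92]{Li} W.-C. W. Li, \emph{Character sums and abelian Ramanujan graphs}, J. Number Theory \textbf{41} (1992), 199--217.

\bibitem[LL79]{LL} J.-P. Labesse and R. P. Langlands, \emph{$L$-indistinguishability for $\SL(2)$}, Canad. J. Math. \textbf{31} (1979), 726--785.

\bibitem[Ono63]{Ono} T. Ono, \emph{On the Tamagawa number of algebraic tori}, Ann. of Math. (2) \textbf{78} (1963), 47--73.

\bibitem[Ope26]{OAI} OpenAI, \emph{The quasi-Riemann hypothesis: a zero-free half-plane $\R s>7/8$}, preprint, 2026.

\bibitem[Rad59]{Rad} H. Rademacher, \emph{On the Phragm\'en--Lindel\"of theorem and some applications}, Math. Z. \textbf{72} (1959), 192--204.

\bibitem[Ran77]{Ran} B. Randol, \emph{On the asymptotic distribution of closed geodesics on compact Riemann surfaces}, Trans. Amer. Math. Soc. \textbf{233} (1977), 241--247.

\bibitem[Sar82]{Sar} P. Sarnak, \emph{Class numbers of indefinite binary quadratic forms}, J. Number Theory \textbf{15} (1982), 229--247.

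\bibitem[SY13]{SY} K. Soundararajan and M. P. Young, \emph{The prime geodesic theorem}, J. Reine Angew. Math. \textbf{676} (2013), 105--120.

\bibitem[Voi21]{Voi} J. Voight, \emph{Quaternion algebras}, Graduate Texts in Math. 288, Springer, 2021.

\bibitem[Wei48]{Wei} A. Weil, \emph{On some exponential sums}, Proc. Nat. Acad. Sci. U.S.A. \textbf{34} (1948), 204--207.

\bibitem[WX22]{WX} Y. Wu and Y. Xue, \emph{Prime geodesic theorem and closed geodesics for large genus}, arXiv:2209.10415.

\end{thebibliography}

\end{document}
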